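# Counting $p$-rank Zero Double Covers in a Plane of Quadratic Forms

Claude

*Autonomous unpublished manuscript*

## Introduction

Faber and van der Geer [FG, Thm. 6.1] showed that in characteristic $p>2$ the étale double covers $C'\to C$ with $C$ smooth of genus $2$ and $C'$ of $p$-rank $0$ have weighted number
$$\frac1{384}(p-3)(p-1)^2(p+1).$$
We derive this formula, with the same multiplicities, from Bézout's theorem in the plane and one lemma on polynomials in one variable. The argument also gives the number of covers with a prescribed Prym variety.

The only earlier proof that we know is the original one. It uses Grothendieck–Riemann–Roch, the cycle class of the $p$-rank zero locus [G, Thm. 9.2], the Hodge integral $\lambda_1\lambda_2=1/5760$, the mass formula for supersingular elliptic curves, and Oort's computation of the branches of the supersingular locus at a superspecial point. None of these is needed here. We fix the Prym variety $y^2=f(x)$ and let $q$ vary in $y^2=f(x)q(x)$; this is the family used for the numerical examples in [FG, §7]. The quadratic forms $q$ make up a projective plane, in which the condition of $p$-rank zero has $(p+1)(p-1)^2/4$ solutions. The singular solutions are four cuspidal curves, each of multiplicity $(p^2-1)/8$.

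The lemma is proved in §1. In §2 we use it to show that our equations define the $p$-rank zero locus with multiplicity one, and in §3 we make the count. In §4, which is independent of the rest, we also give a short proof of the purity theorem [FG, Thm. 2.3]. The last section compares the count with known examples.

We work over an algebraically closed field $k$ of characteristic $p>0$. Except in §4, $p$ is odd and
$$n=(p-1)/2.$$
The moduli stacks of smooth and of stable curves of genus $g$ over $k$ are written $\mathcal M_g$ and $\overline{\mathcal M}_g$. In either, $V_f$ is the reduced locus where the $p$-rank is at most $f$. We identify a binary form of degree $d$ with a polynomial in $x$ of degree $\le d$. The roots of a form lie in $\mathbb P^1$, those of a polynomial in $k$. For a matrix $T$ we write $T^{(p)}$ for the matrix of $p$th powers of its entries.

From intersection theory we need the following [Fu, §6.6, Ch. 8]. Let $\varphi:X\to Y$ be a morphism of smooth varieties and $N\subset Y$ a subvariety of codimension $c$. Then the components of $\varphi^{-1}(N)$ have codimension $\le c$. If all have codimension $c$, the pull-back $\varphi^*[N]$ is a cycle with positive multiplicities on them, and its formation is compatible with composition and with rational equivalence. Where $N$ is smooth, the multiplicities are the lengths of the scheme $\varphi^{-1}(N)$.

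## §1. Gaps in the coefficients of a polynomial

**(1.1) Lemma.** *Let $r\ge2$ and let $P\in k[x]$ be a nonzero polynomial with at most $r$ distinct roots, each of multiplicity $<p$. If the coefficients of $x^{p-1},\dots,x^{p-r+1}$ in $P$ vanish, then $\deg P\le p-r$.*

*Proof.* Let $Q$ be the sum of the terms of $P$ of degree $<p$. Then $Q\ne0$ and $\deg Q\le p-r$. Let $R=\prod(x-e)$, the product over the distinct roots of $P$. Then $S=RP'/P$ is a polynomial of degree $<r$. In the identity
$$RQ'-SQ=R(Q-P)'-S(Q-P)$$
the left side has degree $<p$, while the right side is divisible by $x^p$, because $(x^p)'=0$. So both vanish and $Q'/Q=P'/P$. Taking residues, we see that each root of $P$ has the same multiplicity modulo $p$ in $Q$. Hence $P$ divides $Q$. $\square$

The lemma is in the spirit of Igusa's proof [I], by a differential equation, of the next statement. Put $f_\lambda=x(x-1)(x-\lambda)$ and let $h(\lambda)$ be the coefficient of $x^{p-1}$ in $f_\lambda^n$. This is the Hasse invariant of $y^2=f_\lambda$, so it vanishes exactly when that curve is supersingular.

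**(1.2) Corollary.** (Igusa.) *The polynomial $h$ has $n$ roots. They are simple and different from $0$ and $1$.*

*Proof.* As $h$ is the coefficient of $x^n$ in $(x-1)^n(x-\lambda)^n$, it has degree $n$, with $h(0)=\pm1$ and $h(1)=\pm\binom{2n}{n}\neq0$. Write $x^n(x-1)^n(x-\lambda)^{n-1}=\sum P_jx^j$. Then $h=P_{p-2}-\lambda P_{p-1}$ and $h'=-nP_{p-1}$. Since $3n-1>p-3$, Lemma 1.1 with $r=3$ shows that $h$ and $h'$ have no common root. $\square$

## §2. Equations for the locus $V_0$ in genus $2$

For a binary sextic $F$ write $F^n=\sum c_jx^j$ and put
$$H(F)=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}=\begin{pmatrix}c_{p-1}&c_{p-2}\\ c_{2p-1}&c_{2p-2}\end{pmatrix}.$$
Let $U\subset\mathbb A^7$ be the set of sextics with six distinct roots. For $F\in U$ this is the Cartier–Manin matrix of $y^2=F$: in the basis $dx/y,\ x\,dx/y$ the Cartier operator is $w\mapsto(Hw)^{(1/p)}$, cf. [AH]. The curve has $p$-rank $0$ if and only if this operator is nilpotent.

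A linear substitution in $F$ changes the basis, and so replaces $H$ by $T^{(p)}HT^{-1}$. Here $T$ depends only on the substitution, and up to a scalar every $T\in \mathrm{GL}_2$ occurs. By continuity this rule holds for all sextics.

The operator is nilpotent if and only if some line $k\cdot(u,v)$ contains its image and lies in its kernel. This means that $H$ lies in
$$N=\left\{\,t\begin{pmatrix}u^pv&-u^{p+1}\\ v^{p+1}&-uv^p\end{pmatrix}:\ t,u,v\in k\right\}\subset\mathbb A^4 .\tag{1}$$
The variety $N$ is the cone over a smooth rational curve $\Gamma\subset\mathbb P^3$ of degree $p+1$, namely the graph of Frobenius in $\mathbb P^1\times\mathbb P^1$. Where $\gamma\ne0$ its ideal is generated by
$$\alpha+\delta^p/\gamma^{p-1},\qquad \beta+\delta^{p+1}/\gamma^{p}.\tag{2}$$

**(2.1) Lemma.** *For nonzero $w,w'\in k^2$, the function $F\mapsto{}^tw\,H(F)\,w'$ has no critical point on $U$.*

*Proof.* After a substitution we may take $w=(1,0)$. With $w'=(s,t)$, the function is then the coefficient of $x^{p-1}$ in $(s+tx)F^n$. Its derivative in the direction $x^i$ is $n$ times the coefficient of $x^{p-1-i}$ in $P=(s+tx)F^{n-1}$. Now $P$ has at most $7$ distinct roots, each of multiplicity $\le n$, and $\deg P\ge5(n-1)>p-7$. By Lemma 1.1 one of the derivatives with $0\le i\le5$ is nonzero. $\square$

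**(2.2) Proposition.** *Let $X$ be a variety étale over $\mathcal M_2$, and let $H:X\to\mathbb A^4$ be the Cartier–Manin matrix in a basis of the Hodge bundle. Then $V_0\subset X$ is pure of dimension $1$, and $H^*[N]=[V_0]$ as cycles.*

*Proof.* We first work on $U$. By Lemma 2.1, no linear form of rank one on the space of $2\times2$ matrices annihilates the image of $dH$. Every two-dimensional space of linear forms contains one of rank one, since the determinant has a nontrivial zero on it. So $dH$ has rank $\ge3$ everywhere, and $H^{-1}(0)$ has codimension $\ge3$.

At a point with $0\ne H\in N$ we may arrange that $(u,v)=(0,1)$. Then $\gamma\neq0$ and $\delta=0$, so the functions (2) have differentials $d\alpha$ and $d\beta$. These are independent on $U$ by Lemma 2.1. Thus the scheme $H^{-1}(N)$ is smooth of codimension $2$ outside $H^{-1}(0)$. Its components have codimension $\le2$, so none lies in $H^{-1}(0)$. It is therefore generically reduced and pure of codimension $2$.

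The schemes $H^{-1}(N)$ and $H^{-1}(0)$ do not depend on the basis, and $U\to\mathcal M_2$ is smooth and surjective. Hence these conclusions hold on $\mathcal M_2$, and so on $X$. $\square$

**Remark.** At the points with $H=0$, the bound on the rank of $dH$ says that the superspecial locus is reduced. Harashita and Yamamoto [HY, Thm. B] proved this with Lauricella's differential equations.

## §3. The count of double covers with $p$-rank zero

A connected étale double cover $C'$ of a smooth genus $2$ curve $C$ is given by a choice of two of the six branch points. Equivalently, we write $C$ as $y^2=fq$, with $f$ a quartic and $q$ a quadratic form. The Prym variety $E$ is the Jacobian of $y^2=f$ [M, p. 346], and $J(C')$ is isogenous to $J(C)\times E$. So $C'$ has $p$-rank $0$ precisely when $C$ lies in $V_0$ and $E$ is supersingular.

For such a pair let $m(C',C)$ be the intersection multiplicity, in the universal deformation space, of $V_0$ with the divisor of the Hasse invariant of the Prym variety. Let $\mathrm{Aut}(C',C)$ be the group of automorphisms of $C$ that preserve the chosen pair of branch points, that is, the corresponding point of order $2$ of $J(C)$. These are the weights used in [FG].

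**(3.1) Theorem.** (Faber–van der Geer.) *Up to isomorphism there are finitely many pairs $(C',C)$ as above with $C'$ of $p$-rank $0$, and*
$$\sum_{(C',C)}\frac{m(C',C)}{|\mathrm{Aut}(C',C)|}=\frac1{384}(p-3)(p-1)^2(p+1).$$

*Proof.* Let $X$ be the set of $(\lambda,a,b)\in\mathbb A^3$ for which $f_\lambda\cdot(x^2+ax+b)$ lies in $U$. Here $f_\lambda$ is viewed as a quartic form with a root at $\infty$. Deforming a genus $2$ curve amounts to moving three of its branch points while the others stay at $0,1,\infty$. So $X$ is étale over $\mathcal M_2$, and $m(C',C)$ can be computed on $X$.

A point of $X$ is an isomorphism class of pairs $(C',C)$ with an ordering of the four roots of $f$. The quotient of $\mathrm{Aut}(C',C)$ by the hyperelliptic involution acts freely on the $24$ orderings. Hence each pair occurs $48/|\mathrm{Aut}(C',C)|$ times in $X$, and our sum is $1/48$ times the sum of the multiplicities on $X$. By Corollary 1.2, the divisor of the Hasse invariant of the Prym variety consists of $n$ reduced slices $X_\lambda$, one for each root $\lambda$ of $h$.

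Fix such a $\lambda$ and put $f=f_\lambda$. In the plane $\mathbb P^2$ of quadratic forms $q$, the slice $X_\lambda$ is the complement of the curve $\Delta$ where $fq$ has a multiple root. The matrix $H(fq)$ is a section $\sigma$ of the vector bundle $W=\mathcal O(n)^{\oplus4}$. Since $N$ is a cone, it defines a subvariety $N_W\subset W$ with fibre $N$. Put $\Sigma=\sigma^{-1}(N_W)$.

Proposition 3.2 below shows that $\Sigma$ meets $\Delta$ in four points, all isolated in $\Sigma$. Every curve in $\mathbb P^2$ meets $\Delta$, so $\Sigma$ is finite. Let $\mu(q)$ be the multiplicity of $q$ in $\sigma^*[N_W]$. For $q\in X_\lambda$ we have $\mu(q)=m(C',C)$: pull $[N]$ back first to $X$, using Proposition 2.2, and then to $X_\lambda$.

The sum of all the $\mu(q)$ is given by Bézout's theorem. Outside the zero section of $W$, which has codimension $4$, the variety $N_W$ is the inverse image of $\Gamma$ under the flat projection to $\mathbb P^3$. As $\Gamma$ is rationally equivalent to $p+1$ times a line, $N_W$ is rationally equivalent to $p+1$ times the subbundle $\alpha=\beta=0$. The sections $\alpha$ and $\beta$ have degree $n$, so
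$$\sum_{q\in\Sigma}\mu(q)=(p+1)n^2=2n^2(n+1).$$
By Proposition 3.2 the points on $\Delta$ contribute $4\cdot n(n+1)/2$. This leaves
$$\sum_{q\in\Sigma\cap X_\lambda}m(C',C)=2(n-1)n(n+1).\tag{3}$$
Summing over the $n$ values of $\lambda$ and dividing by $48$, we get
$$\frac{(n-1)n^2(n+1)}{24}=\frac{(p-3)(p-1)^2(p+1)}{384}.\qquad\square$$

**(3.2) Proposition.** *The points of $\Sigma\cap\Delta$ are the squares of the four linear factors of $f$. Each is an isolated point of $\Sigma$, of multiplicity $n(n+1)/2$.*

*Proof.* Let $q\in\Delta$, and move a multiple root of $F=fq$ to $x=0$ by a substitution. If the root is exactly double, then $F^n$ vanishes to order exactly $p-1$ there. So $\beta=0$ and $\alpha\ne0$, and (1) shows that $H\notin N$. Otherwise $q=x^2$ and $f(0)=0$, and we scale $f$ so that $f'(0)=1$.

At this point $F^n=x^{p-1}f^n$. Hence $\alpha=\beta=0$, while $\delta$ and $\gamma$ are the coefficients of $x^{p-1}$ and $x^{p-2}$ in the $n$th power of the cubic $x^4f(1/x)$. This cubic defines the supersingular curve $E$, so $\delta=0$. Then $\gamma\ne0$ by Lemma 1.1 with $r=3$. Thus the point lies in $\Sigma$, and near it $\Sigma$ is cut out by the two functions (2).

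Take local coordinates $a,b$ with $q=x^2+ax+b$, and give them weights $1$ and $2$. Write
$$(x^3+ax^2+bx)^n=\sum_je_j(a,b)\,x^{3n-j},$$
so that $e_j$ is homogeneous of weight $j$. We obtain $F^n$ on multiplying this by $(f/x)^n=1+s_1x+\cdots$, where $s_i\in k$. Therefore
$$\alpha=e_n+s_1e_{n+1}+\cdots,\qquad \beta=e_{n+1}+s_1e_{n+2}+\cdots.$$
Since $\delta$ vanishes at the origin and $p>n$, the functions (2) equal $e_n$ and $e_{n+1}$, respectively, up to terms of higher weight.

Now $e_n$ and $e_{n+1}$ are the coefficients of $x^{p-1}$ and $x^{p-2}$ in $(x^3+ax^2+bx)^n$. For $(a,b)\ne(0,0)$ the roots of this polynomial have multiplicity $\le2n<p$. By Lemma 1.1, the only common zero of $e_n$ and $e_{n+1}$ is the origin.

After the substitution $b=c^2$, the functions (2) thus define two plane curve germs of multiplicities $n$ and $n+1$ with no common tangent. They generate an ideal of colength $n(n+1)$ in $k[[a,c]]$. This ring is free of rank $2$ over $k[[a,b]]$, so the colength in $k[[a,b]]$ is $n(n+1)/2$. $\square$

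The values of $H$ at a node and at a cusp, used in the first two paragraphs, also appear in [HY, §2.3].

An elliptic curve $E$ occurs for $12/|\mathrm{Aut}(E)|$ values of $\lambda$. So (3) gives the following refinement of the theorem.

**(3.3) Corollary.** *The pairs whose Prym variety is a given supersingular elliptic curve $E$ contribute*
$$\frac{(p-3)(p^2-1)}{16\,|\mathrm{Aut}(E)|}$$
*to the sum in Theorem 3.1.* $\square$

## §4. The codimension of $V_f$ in arbitrary genus

In this section $p$ is any prime, $g\ge2$ and $0\le f\le g$. The $p$-rank of a stable curve is the semisimple rank of Frobenius on $H^1(C,\mathcal O_C)$. In [FG] the next theorem is deduced from a purity lemma of Oort and the Diaz–Looijenga bound for complete subvarieties of $\mathcal M_g$. We use instead the analogue of $N$ and a tangent space computation.

**(4.1) Theorem.** (Faber–van der Geer.) *Every component of $V_f\subset\overline{\mathcal M}_g$ has codimension $g-f$.*

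*Proof.* Put $d=g-f$. Let $N_f$ be the set of $g\times g$ matrices $A$ for which $\varphi:v\mapsto Av^{(p)}$ has semisimple rank $\le f$. Equivalently, there is a flag $0=L_0\subset\dots\subset L_d\subset k^g$ with $\dim L_i=i$ and $\varphi(L_i)\subset L_{i-1}$. The flags form a variety of dimension $\sum_{i=1}^d(g-i)$, and each imposes $\sum_{i=1}^d(g-i+1)$ independent linear conditions on $A$. So the pairs $(A,L_\bullet)$ form an irreducible variety of dimension $g^2-d$. The flag is unique when the nilpotent part of $\varphi$ is a single Jordan block of size $d$. Hence $N_f$ is irreducible of codimension $d$. Locally $V_f$ is the inverse image of $N_f$ under the matrix of Frobenius, so its components have codimension $\le d$.

For the other inequality, stratify $\overline{\mathcal M}_g$ by dual graphs. Each stratum is a finite image of a product $\prod\mathcal M_{g_v,n_v}$ of moduli spaces of smooth pointed curves. If the normalized components of $C$ have $p$-ranks $f_v$, then $C$ has $p$-rank $g-\sum(g_v-f_v)$. It therefore suffices to show that $p$-rank $f_v$ occurs in codimension $\ge g_v-f_v$ in each factor. For $g_v\le1$ this holds because there are finitely many supersingular elliptic curves. For $g_v\ge2$ it follows from the next proposition. $\square$

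**(4.2) Proposition.** *Let $S$ be a smooth variety and $S\to\mathcal M_g$ an unramified morphism such that all the curves $C_s$ have $p$-rank $f$. Then $\dim S\le 3g-3-(g-f)$.*

*Proof.* Let $D=H^1_{dR}(C/S)$, with its Gauss–Manin connection $\nabla$ and its cup product, and let $\mathbb E=\mathbb E^\perp\subset D$ be the Hodge bundle. We use two standard facts, cf. [Ka, §§1.4, 2.3].

(a) Frobenius $\Phi:D^{(p)}\to D$ has kernel $\mathbb E^{(p)}$, and it is horizontal for the canonical connection on the Frobenius pull-back $D^{(p)}$.

(b) For sections $\omega,\eta$ of $\mathbb E$ and a tangent vector $\xi$, one has $\langle\nabla_\xi\omega,\eta\rangle=\pm\langle\kappa(\xi),\omega\eta\rangle$. Here $\kappa$ is the Kodaira–Spencer map and the second pairing is Serre duality.

Put $D_0=D$ and $D_{i+1}=\Phi(D_i^{(p)})$. By (a) this is a decreasing sequence of $\nabla$-stable subsheaves. After shrinking $S$ we may assume that the $D_i$ and the $D_i+\mathbb E$ are subbundles. Since Frobenius kills $\mathbb E$ and $D/\mathbb E$ has fibres $H^1(C_s,\mathcal O)$, the ranks of the $D_i$ decrease to $f$.

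Let $D_j$ be the last term of rank $>f$. By (a), the quotient $D_j/(D_j\cap\mathbb E)$ has rank $f$. Hence $D_j\cap\mathbb E\ne0$, and $K=(D_j+\mathbb E)^\perp$ is a subbundle of $\mathbb E$ of rank $g-f$.

Choose $s\in S$ and a local section $\omega$ of $D_j\cap\mathbb E$ with $\omega_s\ne0$. For every $\xi\in T_sS$ the vector $\nabla_\xi\omega$ lies in the fibre of $D_j$, so it is orthogonal to $K_s$. By (b), the space $\omega_s K_s$ of quadratic differentials annihilates $\kappa(T_sS)$. This space has dimension $g-f$, and $\kappa$ is injective. $\square$

**Remark.** Studying $p$-rank strata through the infinitesimal variation of Frobenius goes back to Koblitz [Ko], and the $D_i$ belong to the canonical filtration of Ekedahl and Oort [O]. Hippold [H] computes tangent spaces for the related moduli of curves with an exact differential.

## §5. Examples

By (3), each supersingular $f$ gives $(p-3)(p^2-1)/4$ smooth solutions $q$, counted with multiplicity. We compare this with the computations in [FG, §7].

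**(5.1) $p=3$.** The set $\Sigma$ has degree $4$ and consists of the four cuspidal points. There is no smooth solution.

**(5.2) $p=5$ and $p=7$.** We get $24-4\cdot3=12$ and $72-4\cdot6=48$. For $p=5$, Faber and van der Geer find twelve simple solutions. For $p=7$ they find forty simple solutions and one of multiplicity $8$.

**(5.3) $p=11$.** Both supersingular curves give $300-4\cdot15=240$. The solutions found in [FG] add up to $192+4\cdot12$ for $j=1728$ and to $240$ for $j=0$. Their contributions, $15$ and $10$, agree with Corollary 3.3.

**(5.4) $p=13$ and $p=17$.** Here some intersections are not transversal. For $p=13$ we get $420$, and [FG] has $416$ points of which four are double. For $p=17$, Corollary 3.3 gives $252/2=126$ and $252/6=42$, the two contributions found there.
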